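\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Uniquely realisable graphs in normed spaces]{Uniquely realisable graphs in normed spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dewar, Hewetson and Nixon showed that a graph has an open set of globally rigid placements in a non-Euclidean analytic normed plane exactly when it is 2-connected and redundantly rigid. We prove that almost all placements of such a graph are globally rigid, and we extend this stronger statement to almost all analytic norms in every dimension $d$. The globally rigid graphs are the 2-connected graphs that retain $d$ edge-disjoint spanning trees after the deletion of any edge. Some norms must be excluded: for each $d\geq 14$ we construct an analytic norm with finitely many linear isometries for which the characterisation fails, and for $d\geq 32$ this disproves a conjecture of the same authors. We also prove the characterisation in $\ell_p^d$ for irrational $p$, and the Kitson--Power conjecture on rigidity in $\ell_p^d$ for all but finitely many $p$ in each dimension.
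\end{abstract}

\maketitle

\section{Introduction}

A \emph{bar-joint framework} $(G,p)$ in a normed space $X$ consists of a finite simple graph $G=(V,E)$ and a placement $p\in X^V$ of its vertices. It is \emph{globally rigid} if every placement of $G$ with the same edge lengths is the image of $p$ under an isometry of $X$. In the Euclidean space $\mathbb{E}^d$ global rigidity is a generic property: for a given graph it holds at almost all placements or at almost none \cite{C,GHT}. The graphs for which it holds are known when $d=2$ \cite{C,H,JJ}, and describing them for $d\geq3$ is a major open problem.

Dewar and Nixon \cite{DN} began the study of global rigidity in \emph{analytic} normed spaces, the non-Euclidean spaces whose norm is real analytic away from the origin. Dewar, Hewetson and Nixon \cite[Theorem 1.1]{DHN} then proved that a graph has a non-empty open set of globally rigid placements in an analytic normed plane if and only if it is 2-connected and redundantly rigid. They left open whether global rigidity is a generic property in these planes. They also conjectured that every 2-connected, $2d$-edge-connected graph is globally rigid in every $d$-dimensional normed space with finitely many linear isometries. Sugiyama and Tanigawa \cite{ST} later established genericity in the planes $\ell_p^2$ with $p$ even, together with sufficient conditions in $\ell_p^d$, and Dewar \cite{D25} characterised global rigidity in $\ell_\infty^2$.

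In higher dimensions even local rigidity is poorly understood. Call a graph \emph{$d$-tree-connected} if it has $d$ edge-disjoint spanning trees, and \emph{redundantly $d$-tree-connected} if in addition this survives the deletion of any edge. The rigid graphs in a non-Euclidean normed plane are the 2-tree-connected graphs \cite{D20,KP}. Kitson and Power conjectured that $d$-tree-connectivity plays the same role in $\ell_p^d$ for $p\neq2$; see \cite{DKN,ST} for the conjecture and partial results. To our knowledge, the globally rigid graphs have not been characterised in any normed space of dimension at least three.

Our results concern the following statements about a graph $G$ with at least two vertices and a $d$-dimensional normed space $X$. (See Section \ref{sec:background} for the definitions.)
\begin{enumerate}[(a)]
\item $(G,p)$ is globally rigid for all $p$ in an open conull subset of $X^V$.
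\item $(G,p)$ is globally rigid for all $p$ in a non-empty open subset of $X^V$.
\item $G$ is 2-connected and redundantly rigid in $X$.
\item $G$ is 2-connected and redundantly $d$-tree-connected.
\end{enumerate}
The theorem of \cite{DHN} is the equivalence of (b), (c) and (d) in analytic normed planes. We first add (a).

\begin{thm}\label{thm:plane}
In every analytic normed plane, statements \textup{(a)--(d)} are equivalent for every graph. In particular, global rigidity is a generic property.
\end{thm}

Our main result removes the restriction on the dimension. Let $\cH_k$ be the space of homogeneous polynomials of degree $k$ on $\R^d$.

\begin{thm}\label{thm:main}
Let $d\geq2$, let $\|\cdot\|_0$ be an analytic or Euclidean norm on $\R^d$, and let $k\geq16d^3$ be even. There is a closed null set $\mathcal{B}\subset\cH_k$, of codimension greater than $\frac{k}{4d}-4d^2$, with the following property. If $P\in\cH_k\setminus\mathcal{B}$ and
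\[
\|x\|:=\big(\|x\|_0^k+P(x)\big)^{1/k}
\]
is a norm, then statements \textup{(a)--(d)} are equivalent in $(\R^d,\|\cdot\|)$ for every graph. Moreover, the rigid graphs in this space are exactly the $d$-tree-connected graphs.
\end{thm}

The set $\mathcal{B}$ does not depend on the graph. The polynomials $P$ that define norms form a convex set which contains $0$ and has non-empty interior, so the theorem applies to a dense set of norms. It applies, for example, whenever $\|x\|^k$ is a polynomial with algebraically independent coefficients. We deduce that (b) and (d) are equivalent for a comeagre set of all norms on $\R^d$ (Corollary \ref{cor:baire}).

One would like to replace ``almost all'' by the hypothesis that there are finitely many linear isometries. This is not possible.

\begin{thm}\label{thm:counter}
For every $d\geq14$ there is a $d$-dimensional analytic normed space $X$ with finitely many linear isometries, and a graph which is 2-connected, $\lceil d^2/16\rceil$-edge-connected and redundantly rigid in $X$, but not globally rigid in $X$.
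\end{thm}

So the conjecture of \cite{DHN} is false for $d\geq32$, although it holds for the norms in Theorem \ref{thm:main}. The $\ell_p$ norms need a separate argument.

\begin{thm}\label{thm:lp}
Let $d\geq2$ and $1<p<\infty$.
\begin{enumerate}[(i)]
\item If $p$ is not an integer, or if $p>4^{d-1}$, then a graph is rigid in $\ell_p^d$ if and only if it is $d$-tree-connected.
\item If $p$ is irrational, then statements \textup{(a)--(d)} are equivalent in $\ell_p^d$ for every graph.
\end{enumerate}
\end{thm}

We do not settle (i) for the remaining integers or (ii) for rational $p$. Nor do we know whether examples like those of Theorem \ref{thm:counter} exist for $3\leq d\leq13$.

The proof in \cite{DHN} rests on a recursive construction of the relevant graphs. We use a dimension count instead. Given two equivalent placements, we contract the edges whose two edge vectors differ by a linear isometry. A packing of $d$ spanning trees in the contracted graph, with one extra edge, can be built one vertex at a time using at most $2d-1$ edges at each step. Everything therefore reduces to a condition on at most $2d-1$ distance equations, which we call transversality and which does not mention the graph.

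The paper is organised as follows. Section \ref{sec:background} collects background, and Section \ref{sec:nec} shows that (b) implies (d) for every norm with finitely many linear isometries. In Section \ref{sec:trans} we verify transversality for the spaces in Theorems \ref{thm:plane} and \ref{thm:main}, and in Section \ref{sec:char} we prove these theorems. Sections \ref{sec:lp} and \ref{sec:counter} contain the proofs of Theorems \ref{thm:lp} and \ref{thm:counter} respectively.

\section{Rigidity theory and definable sets}\label{sec:background}

In this section we fix notation and state the standard results that we use. Throughout, $X=(\R^d,\|\cdot\|)$ with $d\geq2$, and $G=(V,E)$ has $n\geq2$ vertices. A 2-connected graph has at least three vertices. A property holds for \emph{almost all} points of a vector space if it holds on an open set whose complement has Lebesgue measure zero.

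\subsection{Frameworks in normed spaces}

Isometries of $X$ are affine, and we write $\Lambda$ for the group of linear isometries. This group is finite for every non-Euclidean plane \cite[p.~83]{Th} and for $\ell_p^d$ with $p\neq2$. Let $\varphi_x$ be the derivative of $\frac12\|\cdot\|^2$ at $x$, when it exists. Analytic normed spaces are smooth and strictly convex \cite[Lemma 3.1]{DN}, so in these spaces $x\mapsto\varphi_x$ is homogeneous and injective. Hence $\varphi_x,\varphi_y$ are linearly independent whenever $x,y$ are.

Orient the edges of $G$ arbitrarily and put $p_e:=p_v-p_w$ for $e=vw$. The \emph{rigidity map} is $f_G(p):=(\frac12\|p_e\|^2)_{e\in E}$. Placements $p,q$ are \emph{equivalent} if $f_G(p)=f_G(q)$, and \emph{congruent} if an isometry maps $p$ to $q$. We remove translations by fixing a vertex $v_0$ and working in
\[
X^V_0:=\{p\in X^V:p_{v_0}=0\}.
\]
When $\Lambda$ is finite, $(G,p)$ is \emph{infinitesimally rigid} if each $p_e$ is non-zero, the derivative $df_G(p)$ exists, and its kernel consists of the constant vectors. The graph $G$ is \emph{rigid} in $X$ if some $(G,p)$ is infinitesimally rigid. It is \emph{redundantly rigid} if, for some $p$, every $(G-e,p)$ is infinitesimally rigid. Following \cite{DHN,DN}, we call $G$ \emph{globally rigid} in $X$ if statement (b) holds. If $X$ is analytic, then almost all placements of a rigid graph are infinitesimally rigid \cite[Proposition 3.2]{DN}.

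\subsection{Packing spanning trees}

For a partition $\cP$ of $V$, let $E(\cP)$ be the set of edges joining different parts.

\begin{thm}[\cite{NW,Tu}]\label{thm:tnw}
A graph is $d$-tree-connected if and only if $|E(\cP)|\geq d(|\cP|-1)$ for every partition $\cP$ of its vertex set.
\end{thm}

It follows that $G$ is redundantly $d$-tree-connected if and only if the inequality is strict whenever $|\cP|\geq2$. It also follows that rigid graphs are $d$-tree-connected when $\Lambda$ is finite. Indeed, the vectors in $X^V_0$ that are constant on each part form a space of dimension $d(|\cP|-1)$, and all rows of $df_G(p)$ outside $E(\cP)$ vanish on this space.

\subsection{Definable sets}

By \emph{definable} we mean definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. Definable sets include the semialgebraic sets and are closed under Boolean operations and projections. An analytic norm is definable, since it is determined by its restrictions to the facets of a cube. So is the $\ell_p$ norm of $x$, jointly in $x$ and $p$. Each definable set has a dimension, with the following properties \cite{vdD,vdDM}.
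\begin{enumerate}
\item[(D1)] Dimension is additive on products and unchanged by taking closures. The dimension of a finite union is the maximum of the dimensions, and the dimension of a set is the maximum of its local dimensions. Sets of dimension $0$ are finite. A definable subset of $\R^N$ has dimension less than $N$ if and only if it has empty interior, if and only if it is null.
\item[(D2)] Let $f:A\to B$ be a definable surjection. The points whose fibre has a given dimension form a definable set. If all fibres have dimension at most $c$ then $\dim A\leq\dim B+c$, and if all have dimension at least $c$ then $\dim A\geq\dim B+c$.
\item[(D3)] If the projection of a definable set $A\subseteq\R^N\times\R^{N'}$ to $\R^N$ has non-empty interior, then $A$ contains the graph of a $C^2$ map on a non-empty open subset of $\R^N$.
\end{enumerate}

The next lemma lets us ignore degenerate equivalent placements.

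\begin{lem}\label{lem:avoid}
Let $f:\R^N\to\R^{N'}$ be definable, and let $U\subseteq\R^N$ be a definable conull set such that $f|_U$ has finite fibres. Then $f^{-1}(f(x))\subseteq U$ for almost all $x$.
\end{lem}

\begin{proof}
Put $S:=\R^N\setminus U$. By (D2), $\dim(U\cap f^{-1}(f(S)))\leq\dim f(S)\leq\dim S<N$. Hence $f^{-1}(f(S))$ has null closure.
\end{proof}

\section{Necessary conditions for arbitrary norms}\label{sec:nec}

The theorem in this section is known for analytic norms \cite[Theorem 3.8]{DHN} and for polyhedral norms \cite{D25}. We need it with no regularity assumption. The proof uses degree modulo 2, an idea that Gortler, Healy and Thurston \cite{GHT} applied in Euclidean space.

\begin{thm}\label{thm:nec}
Suppose that $\Lambda$ is finite and $G$ is globally rigid in $X$. Then $G$ is 2-connected and redundantly $d$-tree-connected.
\end{thm}

\begin{proof}
Choose $p\in X_0^V$ in the interior of the set of globally rigid placements, such that no vector $p_v-p_w$ with $v\neq w$ is fixed by an element of $\Lambda\setminus\{I\}$. Spheres are infinite and $\Lambda$ is finite, so $n\geq3$. If $G$ is not 2-connected, then for some vertex $u$ the set $V-u$ splits into non-empty sets $V_1,V_2$ with no edges between them. As in \cite[Theorem 3.1]{DHN}, replace $p_v$ by $2p_u-p_v$ for $v\in V_2$. The new placement is equivalent to $p$. It is not congruent to $p$, since only the identity fixes $p_u$ and the points of $V_1$. So $G$ is 2-connected.

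Suppose that some partition $\cP$ with $|\cP|\geq2$ has $|E(\cP)|\leq N:=d(|\cP|-1)$. Let $W\cong\R^N$ be the set of placements obtained from $p$ by translating the parts that do not contain $v_0$. Let $\Phi:W\to\R^N$ list the lengths of the edges in $E(\cP)$, followed by zeros if necessary. The map $\Phi$ is continuous and not surjective, and it is proper since $G$ is connected.

Put $\Gamma:=\Lambda$ if all parts are singletons, and $\Gamma:=\{I\}$ otherwise. Let $p'\in W$ be close to $p$, and let $\Phi(q)=\Phi(p')$. Then $q$ is equivalent to $p'$, so $q=g\circ p'$ for some $g\in\Lambda$. If some part contains two vertices $v,w$, then $g$ fixes $p_v-p_w$ and so $g=I$. Hence in both cases
\begin{equation}\label{eq:orbit}
\Phi^{-1}(\Phi(p'))=\Gamma p'\quad\text{for all $p'\in W$ near $p$.}
\end{equation}

Let $\Sigma:=(W\cup\{\infty\})/\Gamma$. Each non-identity element of $\Gamma$ acts linearly on $W$, with fixed subspace of codimension at least $n-1\geq2$. So a suitable $\Gamma$-invariant triangulation of the sphere $W\cup\{\infty\}$ descends to a triangulation of $\Sigma$ in which each $(N-1)$-simplex lies in exactly two $N$-simplices. The sum of the $N$-simplices defines a class $[\Sigma]\in H_N(\Sigma;\mathbb{Z}/2)$.

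The induced map $\bar\Phi:\Sigma\to\R^N\cup\{\infty\}$ is not surjective, so $\bar\Phi_*[\Sigma]=0$. On the other hand, $\Sigma$ is a manifold near the image $\bar p$ of $p$, and $[\Sigma]$ generates the local homology there. By \eqref{eq:orbit} and invariance of domain, $\bar\Phi$ is a local homeomorphism at $\bar p$, and $\bar p$ is the only preimage of $\Phi(p)$. So $\bar\Phi_*[\Sigma]$ generates the local homology at $\Phi(p)$, a contradiction.
\end{proof}

\section{Transversal normed spaces}\label{sec:trans}

In this section we introduce the condition on which our characterisation rests. A tuple of vectors is in \emph{general position} if they are non-zero, no two are parallel and no three lie on an affine line. For $a,b\in X^m$, let $Z(a,b)$ be the set of pairs $(s,t)\in X^2$ such that:
\begin{enumerate}
\item[(Z1)] $\|s-a_i\|=\|t-b_i\|$ for $1\leq i\leq m$;
\item[(Z2)] each of the tuples $(s-a_i)_i$ and $(t-b_i)_i$ is in general position;
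\item[(Z3)] $t-b_i\neq g(s-a_i)$ for all $i$ and all $g\in\Lambda$.
\end{enumerate}
An analytic normed space is \emph{transversal} if $\Lambda$ is finite and
\begin{equation}\label{eq:trans}
\dim Z(a,b)\leq2d-m\quad\text{for all $1\leq m\leq2d-1$ and all $a,b\in X^m$.}
\end{equation}
This is the expected dimension for $m$ equations in $2d$ unknowns. It is essential that it holds for every pair $a,b$.

\subsection{Analytic normed planes}

The case $m=3$ below plays the role of the analysis of degree three vertices in the Euclidean plane \cite{JJS}. The idea is to continue a two-dimensional family of solutions until it reaches the singularity of the norm.

\begin{prop}\label{prop:plane}
Every analytic normed plane is transversal.
\end{prop}

\begin{proof}
Fix $s$. If $m=1$ then $t$ lies on a circle. If $m=2$ then each solution $t$ is isolated, by (Z2) and the inverse function theorem. So \eqref{eq:trans} holds for $m\leq2$.

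Let $m=3$. By (Z2) we may assume that neither $a$ nor $b$ is a collinear triple. Put $X_a:=X\setminus\{a_1,a_2,a_3\}$, define $X_b$ similarly, and let $Y\subseteq X_a\times X_b$ be the set of solutions of (Z1). Let $Y^*$ be the set of points at which $Y$ has local dimension at least two. It suffices to show that no point of $Y^*$ satisfies (Z3).

Take $(s_0,t_0)\in Y$. Two of the vectors $t_0-b_i$ are linearly independent. So on a product of small discs $D\times D'$ about $(s_0,t_0)$, the corresponding two equations are equivalent to $t=\psi(s)$ for an analytic map $\psi:D\to D'$. The third equation becomes $\rho(s)=0$ with $\rho$ analytic on $D$. If $\rho$ vanishes identically then all of $Y\cap(D\times D')$ lies in $Y^*$, and otherwise none of it does. Hence $Y^*$ is open and closed in $Y$, and the projection $Y^*\to X_a$ is a local homeomorphism. This projection is also proper: if $s$ stays in a compact subset of $X_a$, then (Z1) keeps $t$ in a compact subset of $X_b$.

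Let $Y_0$ be a connected component of $Y^*$. Its image in the connected set $X_a$ is open and closed, and so equals $X_a$. Thus there are points $(s_\nu,t_\nu)\in Y_0$ with $s_\nu\to a_1$. By (Z1), $t_\nu\to b_1$, and the pair $(a_1,b_1)$ satisfies (Z1). As neither triple is collinear, the second and third equations are equivalent near $(a_1,b_1)$ to $t=\psi(s)$, where $\psi$ is an analytic diffeomorphism defined on a disc $D$ about $a_1$. The first equation
\[
\|\psi(s)-b_1\|=\|s-a_1\|
\]
holds near $s_\nu$ for large $\nu$. Both sides are analytic on the connected set $D\setminus\{a_1\}$, so it holds on $D$. Letting $s\to a_1$ along rays shows that $g:=d\psi(a_1)$ is a linear isometry. Differentiating the other two equations at $a_1$ gives
\[
\varphi_{b_1-b_j}\circ g=\varphi_{a_1-a_j}=\varphi_{g(a_1-a_j)}\circ g\qquad(j=2,3).
\]
Hence $b_1-b_j=g(a_1-a_j)$, and the isometry $\iota(s):=b_1+g(s-a_1)$ maps each $a_i$ to $b_i$.

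The graph of $\iota$ over $X_a$ is therefore a closed subset of $Y^*$. It is also open, being the image of a continuous section of a local homeomorphism. Since $\iota=\psi$ near $a_1$, this graph meets $Y_0$, and so it contains $Y_0$. Thus every point of $Y_0$ violates (Z3).
\end{proof}

\subsection{Polynomial perturbations}

Let $\|\cdot\|_0$ and $k$ be as in Theorem \ref{thm:main}, and put $h_P:=\|\cdot\|_0^k+P$. Let $\Omega$ be the set of $P\in\cH_k$ for which $h_P^{1/k}$ is a norm, that is, for which $h_P$ is convex and positive away from $0$. This set is convex and definable. It contains every convex $P$, and hence contains $0$ and a neighbourhood of $(x\cdot x)^{k/2}$.

We use the following interpolation fact. If $z_1,\dots,z_l$ are non-zero and pairwise non-parallel, and $l\leq k$, then the functionals $P\mapsto P(z_i)$ on $\cH_k$ are linearly independent. Indeed, a product of $k$ linear forms can be chosen to vanish at all of the $z_i$ except a prescribed one. The argument below is in the spirit of multijet transversality: an excess dimension is multiplied by $r$ when we take $r$ solutions at once, while the number of parameters stays fixed.

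\begin{prop}\label{prop:generic}
Let $r:=\lfloor k/(4d)\rfloor$. There is a definable set $\mathcal{B}\subset\cH_k$ of codimension at least $r-2d(2d-1)$ such that, for all $P\in\Omega\setminus\mathcal{B}$, the space $(\R^d,h_P^{1/k})$ is transversal and has $\Lambda=\{\pm I\}$.
\end{prop}

\begin{proof}
Define $Z_P(a,b)$ like $Z(a,b)$, using the norm $h_P^{1/k}$ and with $\{\pm I\}$ in place of $\Lambda$ in (Z3). It suffices to prove \eqref{eq:trans} for these sets. Indeed, suppose that $g\in\Lambda\setminus\{\pm I\}$. Take $m=d+1$, a tuple $a$ in general position, and $b_i=g(a_i)$. Then $(s,g(s))\in Z_P(a,b)$ for almost all $s$, so $\dim Z_P(a,b)\geq d>2d-m$.

\smallskip
\emph{Step 1: intersections of spheres.} Let $1\leq m\leq d$. For $b\in X^m$ and $c\in\R^m$, let $S_P(b,c)$ be the set of $t$ such that $(t-b_i)_i$ is in general position and $h_P(t-b_i)=c_i$ for all $i$. Let $\mathcal{B}_m$ be the set of $P\in\Omega$ for which some $S_P(b,c)$ has dimension greater than $d-m$.

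The \emph{directions} of a solution $t$ are the lines spanned by the vectors $t-b_i$. An $r$-tuple of solutions is \emph{separated} if no two of its entries share a direction. Consider the definable set
\[
J:=\{(P,b,c,t_1,\dots,t_r):P\in\Omega,\ (t_1,\dots,t_r)\in S_P(b,c)^r\text{ is separated}\}.
\]
Once $b,c,t_1,\dots,t_r$ are fixed, $P$ satisfies $rm$ independent affine conditions, by interpolation. So
\[
\dim J\leq m(d+1)+rd+\dim\cH_k-rm.
\]
Now let $P\in\mathcal{B}_m$, and choose $S=S_P(b,c)$ with $\dim S\geq d-m+1\geq1$. A line through $b_i$ meets a sphere centred at $b_i$ in two points, so only finitely many points of $S$ have any given direction. By (D2), the non-separated tuples form a subset of $S^r$ of smaller dimension. Hence the fibre of $J$ over $P$ has dimension at least $r(d-m+1)$, and (D2) gives
\[
\dim\mathcal{B}_m\leq\dim\cH_k-r+m(d+1).
\]

Put $\Omega':=\Omega\setminus(\mathcal{B}_1\cup\dots\cup\mathcal{B}_d)$ and let $P\in\Omega'$. Fixing $s$ shows that $\dim Z_P(a,b)\leq d+(d-m)$ for $m\leq d$. For $m>d$, the first $d$ equations show that both projections $Z_P(a,b)\to X$ have finite fibres.

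\smallskip
\emph{Step 2: the range $d<m\leq2d-1$.} The directions of $(s,t)\in Z_P(a,b)$ are now the lines spanned by the $2m$ vectors $s-a_i$ and $t-b_i$. The $i$-th equation is an affine condition on $P$ with linear part $P(s-a_i)-P(t-b_i)$. Regard it as an edge joining the two corresponding directions. The resulting multigraph has maximum degree at most two, by (Z2). It has no loops, by (Z3), since parallel vectors of equal norm agree up to sign. We distinguish two types of solution.
\begin{enumerate}[(1)]
\item All $2m$ directions are distinct. Put $\delta:=2d$ and $\mu:=m$.
\item Some $t-b_i$ is parallel to some $s-a_j$. Put $\delta:=d+1$ and $\mu:=\lceil m/2\rceil$.
\end{enumerate}
For fixed $a,b$, the solutions of a given type lie in a set of dimension at most $\delta$ that does not depend on $P$. Deleting one edge from each cycle of the multigraph leaves a forest with at least $\mu$ edges. Also $\delta-\mu\leq2d-m$ for both types, since $\lfloor m/2\rfloor\leq d-1$.

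Fix a type. Let $J'$ consist of all $P\in\Omega'$ and $a,b\in X^m$, together with a separated $r$-tuple of points of $Z_P(a,b)$ of this type. The $r$ forests of such a tuple are vertex-disjoint and involve at most $2mr\leq k$ directions. By interpolation and repeated removal of leaves, their edges impose independent conditions on $P$. Hence
\[
\dim J'\leq2dm+r\delta+\dim\cH_k-r\mu\leq\dim\cH_k+2dm+r(2d-m).
\]
Suppose that $P\in\Omega'$ and that, for some $a,b$, the solutions of this type form a set $C$ with $\dim C\geq2d-m+1\geq2$. Prescribing a direction confines $s$ or $t$ to finitely many lines. So by Step 1 the points of $C$ with a given direction form a set of dimension at most one. As before, the fibre of $J'$ over $P$ has dimension at least $r(2d-m+1)$. Thus the set of such $P$ has dimension at most $\dim\cH_k-r+2dm$.

Let $\mathcal{B}$ be the union of the finitely many exceptional sets from the two steps. Its codimension is as claimed, since $d(d+1)\leq2d(2d-1)$.
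\end{proof}

\begin{rem}
If $\|\cdot\|_0$ is the standard Euclidean norm, then $\mathcal{B}$ is semialgebraic and defined over $\mathbb{Q}$, so it lies in the zero set of a non-zero rational polynomial. Hence a norm is transversal whenever its $k$-th power is a polynomial whose coefficients are algebraically independent over $\mathbb{Q}$.
\end{rem}

\section{Characterising globally rigid graphs in transversal spaces}\label{sec:char}

In this section we prove Theorems \ref{thm:plane} and \ref{thm:main}. Given equivalent placements $p,q$ of $G$, call an edge $e$ \emph{matched} if $q_e=g(p_e)$ for some $g\in\Lambda$. Let $\cP(p,q)$ be the partition of $V$ into the components of the spanning subgraph of matched edges.

\subsection{Counting equivalent placements}

We begin with the case of a single component.

\begin{lem}\label{lem:tree}
Let $X$ be analytic with $\Lambda$ finite, and let $G$ be 2-connected. For almost all $p$, every equivalent placement $q$ with $|\cP(p,q)|=1$ is congruent to $p$.
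\end{lem}

\begin{proof}
For such a pair there are a spanning tree $T$ and labels $g_e\in\Lambda$ with $q_e=g_e(p_e)$ for all $e\in T$. If all labels are equal then $q$ is congruent to $p$. There are finitely many labelled trees, so it suffices to show that each non-constant labelling occurs only for $p$ in a closed null set.

Some vertex $v$ is incident to two tree edges with different labels. As $G-v$ is connected, some edge of $G$ joins two components of $T-v$ that are attached to $v$ by edges with different labels. Let $z_1,\dots,z_l$ be the successive differences of $p$ along the path in $T$ between the ends of this edge, and let $g_1,\dots,g_l$ be the labels on the path. Equivalence gives
\[
\|z_1+\dots+z_l\|=\|g_1(z_1)+\dots+g_l(z_l)\|.
\]
This is not an identity on $X^l$. To see this, choose $i,j,z$ with $g_i(z)\neq g_j(z)$, and take $z_i=z$, $z_j=-z$ and all other vectors zero. Both sides are continuous, and they are analytic on the dense connected complement of two subspaces of codimension $d\geq2$. So equality holds only on a closed null subset of $X^l$. The map $p\mapsto(z_1,\dots,z_l)$ is linear and surjective, and the lemma follows.
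\end{proof}

A placement $p$ is in \emph{general position} if, for each $B\subset V$, the tuple $(p_v-p_w)_{v\in B,\,w\notin B}$ is in general position. Any three edges of a simple bipartite graph form a forest, so their edge vectors can be prescribed freely. Hence almost all placements are in general position. Let $\cE$ be the set of pairs $(p,q)$ of equivalent placements in $X^V_0$ that are both in general position, and let $\cE_\cP$ be the subset on which $\cP(p,q)=\cP$. These sets are definable.

\begin{lem}\label{lem:count}
Let $X$ be transversal and let $\cP$ be a partition of $V$. Let $F\subseteq E(\cP)$ be such that the multigraph $(\cP,F)$ is a union of $d$ forests and at most one further edge. Then
\[
\dim\cE_\cP\leq d(n-1)+d(|\cP|-1)-|F|.
\]
\end{lem}

\begin{proof}
Put $\kappa:=|\cP|$. Any $l$ parts span at most $d(l-1)+1<dl$ edges of $F$, so every subgraph of $(\cP,F)$ has a vertex of degree at most $2d-1$. We may therefore order the parts as $B_1,\dots,B_\kappa$ so that the number $m_j$ of edges of $F$ from $B_j$ to earlier parts is at most $2d-1$. Choose $v_j\in B_j$ for each $j$.

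Fix a spanning forest $T$ of $G$ whose components are the parts of $\cP$. There are finitely many choices of $T$, so it suffices to consider the pairs in $\cE_\cP$ for which all edges of $T$ are matched. Put $s_j:=p_{v_j}-p_{v_1}$ and $t_j:=q_{v_j}-q_{v_1}$, and let $A_j$ be the set of tuples
\[
\big((p_e,q_e)_{e\in T},\ (s_2,t_2),\dots,(s_j,t_j)\big)
\]
arising from these pairs. A pair is determined by its tuple in $A_\kappa$. Since $\Lambda$ is finite, $\dim A_1\leq d(n-\kappa)$.

Let $j\geq2$, and let $u_iw_i$, for $1\leq i\leq m_j$, be the edges of $F$ with $u_i\in B_j$ and $w_i$ in an earlier part. The points
\[
a_i:=(p_{w_i}-p_{v_1})-(p_{u_i}-p_{v_j}),\qquad b_i:=(q_{w_i}-q_{v_1})-(q_{u_i}-q_{v_j})
\]
are determined by the tuple in $A_{j-1}$. We have $s_j-a_i=p_{u_i}-p_{w_i}$ and $t_j-b_i=q_{u_i}-q_{w_i}$. The placements are equivalent and in general position, and no edge of $E(\cP)$ is matched, so $(s_j,t_j)\in Z(a,b)$. By \eqref{eq:trans} and (D2),
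\[
\dim A_j\leq\dim A_{j-1}+2d-m_j;
\]
this is trivial if $m_j=0$. Summing over $j$ gives $\dim A_\kappa\leq d(n-\kappa)+2d(\kappa-1)-|F|$, as required.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:char}
Let $X$ be a $d$-dimensional transversal normed space. Then $G$ is rigid in $X$ if and only if it is $d$-tree-connected, and statements \textup{(a)--(d)} are equivalent.
\end{thm}

\begin{proof}
Let $G$ be $d$-tree-connected and put $N:=d(n-1)=\dim X^V_0$. Every contraction $(\cP,E(\cP))$ has $d$ edge-disjoint spanning trees. Applying Lemma \ref{lem:count} to their union, for each $\cP$, gives $\dim\cE\leq N$. Let $U$ be the set of $p\in X_0^V$ in general position for which only finitely many $q$ satisfy $(p,q)\in\cE$. By (D2), $U$ is definable and conull. So $U$ has non-empty interior, and $f_G|_U$ has finite fibres. By the constant rank theorem, $df_G$ has rank $N$ somewhere, and $G$ is rigid. The converse was noted after Theorem \ref{thm:tnw}.

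Almost all placements of a rigid graph are infinitesimally rigid, so (c) and (d) are equivalent. Clearly (a) implies (b), and (b) implies (d) by Theorem \ref{thm:nec}.

Assume (d). If $|\cP|\geq2$, then we may add one more edge of $E(\cP)$ to the $d$ spanning trees, and Lemma \ref{lem:count} gives $\dim\cE_\cP\leq N-1$. So almost all $p$ lie outside the projections of all these sets. By Lemma \ref{lem:avoid}, for almost all $p$ every equivalent $q\in X^V_0$ lies in $U$, and hence $(p,q)\in\cE$. Thus, for almost all $p$, every equivalent $q$ has $|\cP(p,q)|=1$. Lemma \ref{lem:tree} now gives (a).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:plane} and \ref{thm:main}]
Combine Theorem \ref{thm:char} with Propositions \ref{prop:plane} and \ref{prop:generic}. In the second case, replace $\mathcal{B}$ by its closure and note that $r-2d(2d-1)>\frac{k}{4d}-4d^2\geq0$.
\end{proof}

\begin{rem}
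Analyticity cannot be weakened to smoothness in Theorem \ref{thm:plane}. If a non-Euclidean norm agrees with the Euclidean norm on an open cone, then any framework with all edge directions in this cone can be rotated slightly. So (a) fails for every graph.
\end{rem}

\subsection{Consequences}

We first confirm the conjecture of \cite{DHN} in transversal spaces.

\begin{cor}
In a $d$-dimensional transversal normed space, almost all placements of a 2-connected, $2d$-edge-connected graph are globally rigid.
\end{cor}

\begin{proof}
Every partition with at least two parts has $|E(\cP)|\geq d|\cP|$. Apply Theorems \ref{thm:tnw} and \ref{thm:char}.
\end{proof}

The norms on $\R^d$ form a Baire space under locally uniform convergence. Our next result concerns norms that are typical in this sense, as studied for distance problems in \cite{ABS}.

\begin{cor}\label{cor:baire}
For a comeagre set of norms on $\R^d$, the globally rigid graphs with at least two vertices are exactly the 2-connected, redundantly $d$-tree-connected graphs. Each of these graphs has an open dense set of globally rigid placements.
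\end{cor}

\begin{proof}
Call a placement \emph{determined} if every equivalent placement is a translate of it or of its negative. Fix a graph $G$ satisfying (d) and a non-empty open set $O\subseteq X_0^V$. Take a norm given by Proposition \ref{prop:generic}, and a placement $p\in O$ that is determined and infinitesimally rigid. We claim that all placements near $p$ are determined for all nearby norms.

If not, there are norms $\|\cdot\|_\nu\to\|\cdot\|$, placements $p^\nu\to p$, and placements $q^\nu\neq\pm p^\nu$ in $X_0^V$ that are equivalent to $p^\nu$ for $\|\cdot\|_\nu$. The $q^\nu$ are bounded, and their limit points are equivalent to $p$. After changing signs and passing to a subsequence, $q^\nu\to p$ and the normalised differences $u^\nu:=(q^\nu-p^\nu)/|q^\nu-p^\nu|$ converge to some $u\neq0$. For each edge $e$, the mean value theorem for convex functions gives a subgradient of $\|\cdot\|_\nu$, at a point between $p^\nu_e$ and $q^\nu_e$, that annihilates $u^\nu_e$. Every limit of these bounded subgradients is a subgradient of $\|\cdot\|$ at $p_e$, and so is its derivative there. Hence $df_G(p)u=0$, a contradiction.

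Analytic norms are dense \cite[Theorem 2.5.2]{Th}, and hence so are the norms given by Proposition \ref{prop:generic}. So for an open dense set of norms, $O$ contains a non-empty open set of determined placements. Intersect these sets of norms over all $G$ satisfying (d) and all $O$ in a countable base. Taking $G$ to be a large complete graph shows that every norm in the intersection has $\Lambda=\{\pm I\}$. Theorem \ref{thm:nec} completes the proof.
\end{proof}

\section{Rigidity and global rigidity in \texorpdfstring{$\ell_p^d$}{lp}}\label{sec:lp}

In this section we prove Theorem \ref{thm:lp}. Here $p$ denotes the exponent, and a placement is written as $x=(x_1,\dots,x_d)\in L^d$, where $L:=\{y\in\R^V:y_{v_0}=0\}$. We may replace $f_G$ by
\[
F(x):=\Big(\sum_{i=1}^d|x_{i,e}|^p\Big)_{e\in E}.
\]
For an array $D=(D_{i,e})$, define $R(D):L^d\to\R^E$ by $R(D)u:=(\sum_iD_{i,e}u_{i,e})_{e}$. Then $dF(x)=pR(D(x))$, where $D_{i,e}(x):=\sgn(x_{i,e})|x_{i,e}|^{p-1}$. A \emph{chamber} is a component of the set on which all $x_{i,e}$ are non-zero. These functions are analytic on each chamber.

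\subsection{Rigidity}

We need two independence lemmas. The first is standard.

\begin{lem}\label{lem:mono}
Let $g_1,\dots,g_l$ be pairwise non-proportional real polynomials that are irreducible over $\mathbb{C}$ and positive on a non-empty open set $O$. Let $A\subset\R^l$ be a finite set whose elements are distinct modulo $\mathbb{Z}^l$. Then the functions $\prod_jg_j^{\alpha_j}$ on $O$, for $\alpha\in A$, are linearly independent over the polynomial ring.
\end{lem}

\begin{proof}
Analytic continuation along a loop that winds once around the complex hypersurface $g_j=0$, and around none of the others, multiplies $\prod_jg_j^{\alpha_j}$ by $\exp(2\pi\sqrt{-1}\,\alpha_j)$ and fixes all polynomials. So the terms of a linear relation transform by distinct characters of $\mathbb{Z}^l$, and each term must vanish.
\end{proof}

\begin{lem}\label{lem:wronski}
Let $G$ be a union of $d$ forests and let $p>4^{d-1}$ be an integer. Then the polynomials $\prod_{e\in S}y_e^{p-1}$ on $\R^V$, for $S\subseteq E$, are linearly independent.
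\end{lem}

\begin{proof}
We first show that for $m\leq2d-1$ and almost all $c\in\R^m$, the $2^m$ polynomials $\prod_{j\in S}(t-c_j)^{p-1}$, for $S\subseteq\{1,\dots,m\}$, are linearly independent in $\R[t]$. The condition is Zariski open, so one such $c$ suffices. Suppose that $c_1,\dots,c_{m-1}$ have been chosen. The corresponding products span a space $W$ of dimension $2^{m-1}\leq p-1$. Choose $c_m$ at which the Wronskian of a basis of $W$ is non-zero. Then no non-zero element of $W$ vanishes to order $p-1$ at $c_m$, so the sum $W+(t-c_m)^{p-1}W$ is direct, as required.

Now use induction on $|V|$. Choose a vertex $v$ of degree at most $2d-1$. A linear relation can be written as
\[
\sum_{S\subseteq N(v)}C_S\prod_{w\in S}(y_v-y_w)^{p-1}=0,
\]
where each $C_S$ is a linear combination of the products for $G-v$. Viewing this as a polynomial in $y_v$ shows that each $C_S$ vanishes almost everywhere. By induction the relation is trivial.
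\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}(i)]
Necessity was noted after Theorem \ref{thm:tnw}. For sufficiency we may assume that $G$ is the edge-disjoint union of spanning trees $T_1,\dots,T_d$. The polynomial $\det R(D)$ has degree at most one in each variable. It is non-zero, as we see by setting $D_{i,e}=1$ for $e\in T_i$ and $D_{i,e}=0$ otherwise. On each chamber the squarefree monomials in the functions $D_{i,e}(x)$ are linearly independent. For non-integer $p$ this is Lemma \ref{lem:mono}, since the linear forms $x_{i,e}$ of a simple graph are pairwise non-proportional. For integer $p>4^{d-1}$ it follows from Lemma \ref{lem:wronski}, applied to each $x_i$ in turn. Hence $\det R(D(x))\neq0$ for almost all $x$.
\end{proof}

\subsection{Global rigidity}

Let $\hat x_i\in L^d$ have $i$-th component $x_i$ and all other components zero. A \emph{stress} of $D$ is a vector $\omega\in\R^E$ orthogonal to the image of $R(D)$. Equivalently, each $c_i:=(\omega_eD_{i,e})_e$ lies in the cycle space $\mathcal{C}\subseteq\R^E$ of $G$. For $c\in\mathcal{C}$ and $y\in L$ with all $y_e\neq0$, the quadratic form
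\[
Q_{c,y}(u):=\sum_{e\in E}\frac{c_e}{y_e}u_e^2
\]
on $L$ has $y$ in its kernel. Call $(c,y)$ \emph{non-degenerate} if $y$ spans this kernel. If $x$ lies in a chamber and $\omega$ is a stress of $D(x)$, then the Hessian of $\omega\cdot F$ at $x$ is $p(p-1)\sum_iQ_{c_i,x_i}(u_i)$. Its kernel therefore contains $\hat x_1,\dots,\hat x_d$.

We use two known facts about a 2-connected graph on the real line (see \cite{GHT}): almost all placements are globally rigid, and a generic placement $y$ has an equilibrium stress $\sigma$ whose stress matrix has rank $n-2$. Taking $c_e=\sigma_ey_e$ gives a non-degenerate pair. Non-degeneracy is Zariski open, so such pairs are dense in $\mathcal{C}\times L$.

\begin{lem}\label{lem:hess}
Let $p$ be irrational and let $G$ satisfy \textup{(d)}. For almost all $x$, the map $dF(x)$ is injective and $D(x)$ has a stress $\omega$ such that $\hat x_1,\dots,\hat x_d$ span the kernel of the Hessian of $\omega\cdot F$ at $x$.
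\end{lem}

\begin{proof}
By (d) we can choose $D^0$ so that $R(D^0)$ remains injective after deleting any row. Then $D^0$ has a stress $\omega^0$ with no zero entry. Choose non-degenerate pairs $(c_i,x^0_i)$ with $c_i$ close to $(\omega^0_eD^0_{i,e})_e$, and put $D^1_{i,e}:=c_{i,e}/\omega^0_e$. Then $R(D^1)$ is injective and $\omega^0$ is a stress of $D^1$.

When $R(D)$ is injective, let $\omega(D)$ be the orthogonal projection of $\omega^0$ onto the space of stresses of $D$. This is a rational function of $D$. Consider the condition that $R(D)$ is injective and each pair $((\omega_e(D)D_{i,e})_e,x_i)$ is non-degenerate. It is Zariski open in $(x,D)$ and holds at $(x^0,D^1)$. So it holds off the zero set of a non-zero polynomial $\Psi(x,D)$. As $p$ is irrational, Lemma \ref{lem:mono} shows that $\Psi(x,D(x))$ does not vanish identically on any chamber.
\end{proof}

For even $p$, Sugiyama and Tanigawa \cite{ST} derived global rigidity from this Hessian condition, using identifiability criteria for secant varieties such as that of \cite{BCO}. The next proof is a local, real version of that argument.

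\begin{proof}[Proof of Theorem \ref{thm:lp}(ii)]
The proof of part (i) gives infinitesimal rigidity at almost all placements, so (c) and (d) are equivalent. By Theorem \ref{thm:nec}, it remains to show that (d) implies (a).

Let $U$ be a definable open conull subset of the union of the chambers, on which Lemma \ref{lem:hess} holds and each $x_i$ is globally rigid on the line. The fibres of $F|_U$ are discrete and definable, hence finite. Suppose that (a) fails. By Lemma \ref{lem:avoid} and (D3), there are a non-empty open set $U'\subseteq U$ and a $C^2$ map $\psi:U'\to U$ such that $F\circ\psi=F$ and $y:=\psi(x)$ is never congruent to $x$.

Since $dF(y)\,d\psi(x)=dF(x)$ is injective, $d\psi(x)$ is invertible and $dF(x),dF(y)$ have the same image. So the stress $\omega$ given by Lemma \ref{lem:hess} at $x$ is also a stress of $D(y)$. Thus $x$ and $y$ are both critical points of $\omega\cdot F$, and $d\psi(x)$ identifies the two Hessians. Put
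\[
\xi_i:=\tfrac1p\,dF(x)\hat x_i=(|x_{i,e}|^p)_e,\qquad\eta_i:=\tfrac1p\,dF(y)\hat y_i=(|y_{i,e}|^p)_e,
\]
and let $\Xi$ be the span of the linearly independent vectors $\xi_1,\dots,\xi_d$. Each $\hat y_i$ lies in the kernel of the Hessian at $y$, so $\eta_i\in\Xi$. Hence on $U'$ we have
\[
\eta_i=\sum_{j=1}^d\lambda_{ij}(x)\,\xi_j
\]
with differentiable coefficients $\lambda_{ij}$.

Differentiate this identity at $x$ and reduce modulo $\Xi$. The right side becomes $u\mapsto dF(x)(\lambda_{i1}u_1,\dots,\lambda_{id}u_d)$, which has rank $(n-2)\,|\{j:\lambda_{ij}\neq0\}|$ modulo $\Xi$. The derivative of the left side takes values in the image under $dF(y)$ of the $i$-th copy of $L$. This space has dimension $n-1$ and contains the non-zero vector $\eta_i\in\Xi$, so the rank is at most $n-2$. As $n\geq3$, each $\eta_i$ is a multiple of a single $\xi_j$.

The $\eta_i$ and the $\xi_j$ are two bases of $\Xi$ with the same sum $F(x)$, so they agree up to a permutation $\pi$. Global rigidity on the line gives $y_i=\pm x_{\pi(i)}$ for each $i$. So $y$ is congruent to $x$, a contradiction.
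\end{proof}

\begin{cor}
Let $G$ be 2-connected and redundantly $d$-tree-connected. For all but finitely many $p\in(1,\infty)$, almost all placements of $G$ in $\ell_p^d$ are globally rigid.
\end{cor}

\begin{proof}
The exceptional exponents form a definable set with no irrational elements. By (D1) this set is finite.
\end{proof}

The exceptional set in this corollary may depend on $G$, unlike the one in Theorem \ref{thm:lp}(i).

\section{Analytic normed spaces in which the characterisation fails}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}, and $p$ again denotes a placement. Fix $d\geq14$, let $M:=\operatorname{diag}(1,2,\dots,d)$, and define the inner products
\[
Q_1(x,y):=x\cdot y,\qquad Q_2(x,y):=x\cdot My,\qquad Q_3(x,y):=x\cdot y+x_dy_d.
\]
Let $X$ be $\R^d$ with the norm $\|x\|:=\sum_i\sqrt{Q_i(x,x)}$, where $i\in\{1,2\}$ if $d$ is even and $i\in\{1,2,3\}$ if $d$ is odd.

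Put $l:=\lfloor d/2\rfloor$. Take disjoint complete graphs on sets $V_1,V_2$ of size $d^2$, and choose $A\subset V_1$ and $B\subset V_2$ of sizes $\lfloor(l+1)/2\rfloor$ and $\lceil(l+1)/2\rceil$. Form $G$ by adding the complete bipartite graph $H$ between $A$ and $B$, with each edge written as $vw$ for $v\in A$ and $w\in B$. Since $l\geq7$, we have $|A|,|B|\geq4$ and
\[
|E(H)|=\lfloor(l+1)^2/4\rfloor\geq\max\{d+1,\ d^2/16\}.
\]
So $G$ is 2-connected and $\lceil d^2/16\rceil$-edge-connected. Theorem \ref{thm:counter} follows from the next two lemmas.

\begin{lem}
The space $X$ has finitely many linear isometries, and $G$ is redundantly rigid in $X$.
\end{lem}

\begin{proof}
Fix an edge $f$. We show that, for almost all $p$, the kernel of $df_{G-f}(p)$ consists of the constant vectors. Up to a non-zero factor, the row of an edge $e$ is
\[
u\mapsto\sum_iQ_i(p_e,p_e)^{-1/2}\,Q_i(p_e,u_e).
\]
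Expand a minor multilinearly in its rows. This gives a sum over colourings $\chi$ of these rows, in which $\prod_eQ_{\chi(e)}(p_e,p_e)^{-1/2}$ is multiplied by the corresponding minor of the system
\begin{equation}\label{eq:colour}
Q_{\chi(e)}(p_e,u_e)=0.
\end{equation}
The polynomials $Q_i(p_e,p_e)$ are irreducible and pairwise non-proportional. By Lemma \ref{lem:mono} and analyticity, it suffices to find one colouring of $G-f$ for which \eqref{eq:colour} has only constant solutions at a generic $p$.

In each of $V_1,V_2$ choose disjoint sets $S_1,S_2$ of size $2d$ that avoid the ends of $f$. For $i=1,2$, give colour $i$ to the edges inside $S_i$ and to the clique edges from $S_i$ to vertices outside $S_1\cup S_2$. Split the edges between $S_1$ and $S_2$ into two $d$-regular graphs, one of each colour. Every vertex of the clique outside $S_i$ now has at least $d$ edges of colour $i$ to $S_i$. So both colours form spanning subgraphs of the clique that are generically rigid in $\mathbb{E}^d$.

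The graph $H$ is 4-edge-connected, so $H-f$ has two edge-disjoint spanning trees by Theorem \ref{thm:tnw}. Colour them $1$ and $2$. They use $2l$ edges, so if $d$ is odd we can give colour $3$ to a further edge of $H-f$. Colour all remaining edges arbitrarily.

Let $u$ solve \eqref{eq:colour}. On each clique, $u$ is a trivial infinitesimal motion for both $Q_1$ and $Q_2$. Since the clique affinely spans $\R^d$, we have $u_v=Tp_v+c$ there, with both $T$ and $MT$ skew-symmetric. Then $T$ commutes with $M$, so $T$ is diagonal and hence zero. Thus $u$ is constant on each clique. Let $z$ be the difference of the two constants, and let $W$ be the $l$-dimensional span of the edge vectors of $H$. The two trees give $z\perp W+MW$. If $d$ is odd, the edge of colour $3$ then gives $z_d=0$. These conditions force $z=0$ when $W$ is spanned by the vectors $\epsilon_{2j-1}+\epsilon_{2j}$, for $1\leq j\leq l$, where $(\epsilon_j)$ is the standard basis. So they do for generic $W$, and $u$ is constant.

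Finally, any element $T$ of the Lie algebra of $\Lambda$ gives a vector $(Tp_v)_v$ in the kernel of $df_G(p)$ for every $p$. Hence $T=0$, and the compact Lie group $\Lambda$ is finite.
\end{proof}

\begin{lem}
The graph $G$ is not globally rigid in $X$.
\end{lem}

\begin{proof}
Let $p$ be any placement in which $V_2$ affinely spans $\R^d$. We find placements arbitrarily close to $p$ that are not globally rigid.

Let $W_0$ be spanned by the differences of points within $A$ and the differences of points within $B$. Then $\dim W_0\leq l-1$. So there is a two-dimensional subspace $\Pi$ orthogonal to $W_0+MW_0$ and, if $d$ is odd, to $\epsilon_d$. Let $w$ be one edge vector of $H$. All the others lie in $w+W_0$. Hence translating $V_1$ by $z\in\Pi$ changes $Q_i(p_e,p_e)$ by the same amount
\[
\theta_i(z):=2Q_i(w,z)+Q_i(z,z)
\]
for every edge $e$ of $H$. If $d$ is odd then $\theta_3=\theta_1$ on $\Pi$. So every $z\in\Pi$ with $\theta_1(z)=\theta_2(z)=0$ gives an equivalent placement.

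Let $z_1,z_2$ be a basis of $\Pi$. The functionals $Q_1(w,\cdot)$ and $Q_2(w,\cdot)$ are linearly independent on $\Pi$ unless
\[
(w\cdot z_1)(w\cdot Mz_2)=(w\cdot z_2)(w\cdot Mz_1).
\]
If this held for all $w$, then unique factorisation would make $z_1,z_2$ eigenvectors of $M$ with the same eigenvalue, which is impossible. Translating $V_1$ changes $w$ but not $W_0$. So after an arbitrarily small translation we may assume that the two functionals are independent on $\Pi$.

The equations $\theta_1=0$ and $\theta_2=0$ now define two ellipses in $\Pi$ that cross transversally at the origin. They must meet at a second point $z$. Translating $V_1$ by $z$ gives an equivalent placement. It is not congruent to the original one, since only the identity fixes all the points of $V_2$.
\end{proof}

\end{document}
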